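\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sudler's sine product at the golden rotation number]
{On the convergence of Sudler's sine product
$\prod_{r=1}^{F_n}|2\sin\pi r\omega|$\\
at the golden rotation number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Verschueren and Mestel that
$Q_n=\prod_{r=1}^{F_n}|2\sin\pi r\omega|$ tends to a constant
$c=2.407\ldots$, where $\omega=(\sqrt5-1)/2$ and $F_n$ is the $n$th
Fibonacci number. We compare $Q_n$ with $Q_{n-1}$, rather than with a product
at a rational angle. The small divisors then cancel exactly, and summing two
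geometric series gives $\log Q_n-\log Q_{n-1}=O(\omega^n)$. The same identity
certifies the stated digits of $c$, and gives the power law bounds for
products of arbitrary length.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is Sudler's product \cite{Sudler}
\begin{equation}
P_N(\alpha)=\prod_{r=1}^{N}|2\sin\pi r\alpha|
\end{equation}
at the golden rotation number $\alpha=\omega=(\sqrt5-1)/2$. Its logarithm is a
Birkhoff sum of an unbounded function, and it is hard to estimate because of
the small factors which occur whenever $r\omega$ is close to an integer.
Nevertheless the experiments of Knill and Tangerman \cite{KT} indicated that
$P_N(\omega)$ settles down to a limit as $N$ runs through the Fibonacci
numbers, and Verschueren and Mestel \cite{VM} proved that it does. Their
theorem underlies much later work, including the proof that
$\liminf_N P_N(\omega)>0$ \cite{GKN}.

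We show here that the theorem can be proved without estimating any of the
small factors.

\section{A short survey of earlier work}

\subsection{Proofs of convergence}

Verschueren and Mestel regard $P_{F_n}(\omega)$ as a perturbation of the
rational product $P_{F_n-1}(F_{n-1}/F_n)=F_n$, and split it into three factors
$A_nB_nC_n$. The factor $C_n$ needs a truncation argument. The factor $B_n$
converges only conditionally, and needs summation by parts together with a
discrepancy estimate obtained from Zeckendorf expansions.

Grepstad and Neum\"uller \cite{GN} carried this method over to quadratic
irrationals, and Aistleitner and Borda \cite{AB} gave a quantitative form of
the result. Aistleitner, Technau and Zafeiropoulos \cite{ATZ} expressed the
limit as an infinite product, taking the convergence of $B_n$ from \cite{VM}.
They also point out that \cite{VM} proves the limit to exist and be positive,
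whereas the value $2.407$ given there appears to be experimental. Koch
\cite{Koch} treated related products of quotients of sines by studying their
zeros under renormalisation.

\subsection{Reciprocity formulae}

The idea of relating a sum of length $N$ at $\alpha$ to one of length
$M\approx N\alpha$ at $1/\alpha$ goes back to the work of Hardy and Littlewood
on theta sums; see \cite{CK} for a version with error proportional to
$|N\alpha-M|$. Bettin and Drappeau \cite{BD} proved an exact formula of this
type for the $q$-Pochhammer symbol at roots of unity, using Abel--Plana
summation. Fedotov and Lukashova \cite{FL} used such formulae to study the
corresponding logarithmic sums with a non-real phase. These two papers are the
closest in method to ours.

The special function behind our formula is the double sine function $S$
\cite{KK}, a close relative of Faddeev's quantum dilogarithm, which satisfies
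\[
S(z)=2\sin(\pi z)\,S(z+\omega)=2\sin(\pi z/\omega)\,S(z+1).
\]
The function $H(\delta)$ below is $\log\bigl(S(\omega)/S(\omega+\delta)\bigr)$,
and Lemma~\ref{lem:recip} can also be obtained by iterating these two
relations. We therefore do not claim the identity itself as new. Our
contribution is a direct derivation of it, and the observation that it yields
the theorem of \cite{VM} at once. No property of $S$, and no result mentioned
in this section, is used in the proofs.

\section{Statement of main result \& outline of proof}

Let $F_0=0$, $F_1=1$ and $F_{n+1}=F_n+F_{n-1}$. The following is
\cite[Theorem~3.1]{VM}, with a rate of convergence added.

\begin{thm}\label{thm:main}
The sequence $Q_n=P_{F_n}(\omega)$ has a limit $c=2.407\ldots$, and
$Q_n=c+O(\omega^n)$.
\end{thm}

In Section~\ref{sec:prelim} we write $\log|2\sin\pi x|$ as an integral over $t$
involving $\sum_s e^{-2t|x-s|}$. This turns $\log P_N(\omega)$ into a sum of
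the weights $e^{-2t|r\omega-s|}$ over a vertical strip of lattice points
$(r,s)$. It turns $\log P_M(1/\omega)$ into a sum of \emph{the same weights}
over a horizontal strip. The points of either strip at which $r\omega-s$ is
small lie in both strips, and so drop out of the difference. We sum what
remains in Section~\ref{sec:recip}. Since $1/\omega\equiv\omega\bmod1$, this
compares $Q_n$ with $Q_{n-1}$, and Theorem~\ref{thm:main} follows in
Section~\ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Empty products equal $1$, and $\one_A$ is $1$ if the condition $A$ holds and
$0$ otherwise. From $\omega+\omega^2=1$ we get $1/\omega=1+\omega$, so that
\begin{equation}\label{eq:selfdual}
P_M(1/\omega)=P_M(\omega)\qquad(M\ge0).
\end{equation}
The same relation gives, by induction on $n\ge1$,
\begin{equation}\label{eq:delta}
\delta_n:=F_n\omega-F_{n-1}=-(-\omega)^n .
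\end{equation}

\subsection{An integral for $\log|2\sin\pi x|$}

The next formula is classical.

\begin{lem}\label{lem:logsine}
For real $x\notin\Z$,
\[
\log|2\sin\pi x|=\int_0^\infty
\Bigl(\frac1t-\sum_{s\in\Z}e^{-2t|x-s|}\Bigr)\frac{dt}{t}.
\]
\end{lem}

\begin{proof}
For fixed $t>0$ the sum is a continuous function of $x$ of period $1$, with
$k$th Fourier coefficient
$\int_{-\infty}^{\infty}e^{-2t|y|-2\pi iky}\,dy=t/(t^2+\pi^2k^2)$. These
coefficients are summable, so the function equals its Fourier series. Hence the
right hand side is
\[
-\int_0^\infty\sum_{k\ge1}\frac{2\cos2\pi kx}{t^2+\pi^2k^2}\,dt
=-\sum_{k\ge1}\frac{\cos2\pi kx}{k}=\log|1-e^{2\pi ix}|=\log|2\sin\pi x|.
\]
To justify integrating term by term, note that the partial sums of
$\sum\cos2\pi kx$ are bounded by $1/|\sin\pi x|$. By Abel's inequality those of
the integrand are bounded by $2/\bigl(|\sin\pi x|(t^2+\pi^2)\bigr)$, and
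dominated convergence applies.
\end{proof}

\subsection{The function $H$}

For $t>0$ and $|x|,|\delta|\le\frac12$ we define
\begin{equation}\label{eq:H}
h(x,t)=\frac1{\omega t^2}
-\frac{\cosh\bigl((1-\omega-2x)t\bigr)}{\sinh t\,\sinh\omega t},
\qquad
H(\delta)=\int_0^\infty\!\!\int_0^\delta h(x,t)\,dx\,dt .
\end{equation}

\begin{lem}\label{lem:H}
The double integral converges absolutely, and there is a constant $K>0$ such
that $|H(\delta)|\le K|\delta|$ for $|\delta|\le\frac12$.
\end{lem}

\begin{proof}
For $t\le1$ the second fraction in $h$ is $(1+O(t^2))/(\omega t^2)$, so $h$ is
bounded. For $t\ge1$ that fraction decays exponentially, because
$|1-\omega-2x|\le2-\omega<1+\omega$. Both estimates are uniform in $x$. Hence
$h(x,t)=O(1/(1+t^2))$, and the result follows on integrating.
\end{proof}

\section{The Reciprocity Formula
$P_N(\omega)=e^{H(N\omega-M)}P_M(1/\omega)$}\label{sec:recip}

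\begin{lem}\label{lem:recip}
Let $N,M\ge0$ be integers such that $\delta=N\omega-M$ satisfies
$|\delta|\le\frac12$. Then
\[
\log P_N(\omega)-\log P_M(1/\omega)=H(\delta).
\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:logsine} at $x=r\omega$ and at $x=s/\omega$, in the
second case replacing $t$ by $\omega t$:
\begin{align*}
\log|2\sin\pi r\omega|&=\int_0^\infty
\Bigl(\frac1t-\sum_{s\in\Z}e^{-2t|r\omega-s|}\Bigr)\frac{dt}t
&&(1\le r\le N),\\
\log|2\sin(\pi s/\omega)|&=\int_0^\infty
\Bigl(\frac1{\omega t}-\sum_{r\in\Z}e^{-2t|r\omega-s|}\Bigr)\frac{dt}t
&&(1\le s\le M).
\end{align*}
Summing, subtracting and using $N-M/\omega=\delta/\omega$, we obtain
\begin{equation}\label{eq:diff}
\log P_N(\omega)-\log P_M(1/\omega)
=\int_0^\infty\Bigl(\frac{\delta}{\omega t}-D(t)\Bigr)\frac{dt}t,
\end{equation}
where
\[
D(t)=\sum_{r,s\in\Z}
\bigl(\one_{1\le r\le N}-\one_{1\le s\le M}\bigr)e^{-2t|r\omega-s|}.
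\]

To evaluate $D(t)$, fix $t>0$ and put
\[
\sigma(r,s)=\one_{r\ge1}-\one_{s\ge1},\qquad
G(x)=\sum_{r,s\in\Z}\sigma(r,s)\,e^{-2t|r\omega-s+x|}
\qquad(|x|\le\tfrac12).
\]
We have $\sigma=1$ on the quadrant $r\ge1$, $s\le0$, where
$r\omega-s+x\ge\omega+x>0$. We have $\sigma=-1$ on the quadrant $r\le0$,
$s\ge1$, where $r\omega-s+x\le x-1<0$. Elsewhere $\sigma=0$. Each quadrant
therefore contributes a convergent double geometric series, and
\[
G(x)=\frac{e^{-2t(\omega+x)}-e^{-2t(1-x)}}{(1-e^{-2t})(1-e^{-2\omega t})}
=\frac{\sinh\bigl((1-\omega-2x)t\bigr)}{2\sinh t\,\sinh\omega t}.
\]
Now
\[
\one_{1\le r\le N}-\one_{1\le s\le M}=\sigma(r,s)-\sigma(r-N,s-M),
\]
and translating $(r,s)$ by $(N,M)$ adds $\delta$ to $r\omega-s$. Hence
\[
D(t)=G(0)-G(\delta)
=t\int_0^\delta
\frac{\cosh\bigl((1-\omega-2x)t\bigr)}{\sinh t\,\sinh\omega t}\,dx .
\]
Substituting this in \eqref{eq:diff} gives $H(\delta)$.
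\end{proof}

\section{The Convergence of $Q_n$}\label{sec:conv}

\subsection{Existence and positivity of the limit}

Let $n\ge2$, so that $|\delta_n|=\omega^n<\frac12$ by \eqref{eq:delta}. We take
$N=F_n$ and $M=F_{n-1}$ in Lemma~\ref{lem:recip}. By \eqref{eq:selfdual} and
Lemma~\ref{lem:H},
\begin{equation}\label{eq:step}
\log Q_n-\log Q_{n-1}=H(\delta_n),\qquad|H(\delta_n)|\le K\omega^n .
\end{equation}
As $\sum\omega^n$ converges, $\log Q_n$ tends to a finite limit, with error
$O(\omega^n)$. Thus $Q_n=c+O(\omega^n)$ for some $c>0$. This proves all of
Theorem~\ref{thm:main} except for the digits of $c$.

\subsection{The value $c=2.407\ldots$}

We extrapolate from $Q_7$ and $Q_8$, using Taylor's theorem for $H$. The first
two $x$-derivatives of $h$ are bounded near $t=0$ and decay exponentially as
$t\to\infty$, uniformly in $x$. So we may differentiate
$H'(x)=\int_0^\infty h(x,t)\,dt$ twice under the integral sign. Using
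$\int_0^\infty t(\coth t-1)\,dt=\pi^2/12$ we find
\[
H''(0)=\int_0^\infty2t(\coth\omega t-\coth t)\,dt
=\frac{\pi^2}{6}\Bigl(\frac1{\omega^2}-1\Bigr)=\frac{\pi^2}{6\omega}.
\]
For $|x|\le\omega^8$ we have $|1-\omega-2x|<\frac12$. Since
$\sinh\omega t\ge\omega t$, it follows that
\[
|H'''(x)|\le\int_0^\infty\frac{4t^2\cosh(t/2)}{\omega t\,\sinh t}\,dt
=\frac2\omega\int_0^\infty\frac{t\,dt}{\sinh(t/2)}=\frac{2\pi^2}{\omega}<32 .
\]
Therefore
\begin{equation}\label{eq:taylor}
\Bigl|H(x)-H'(0)x-\frac{\pi^2}{12\omega}x^2\Bigr|\le\frac{16}3|x|^3
\qquad(|x|\le\omega^8).
\end{equation}
By \eqref{eq:step} and $\omega+\omega^2=1$,
\[
\log c-\omega\log Q_8-\omega^2\log Q_7
=\omega^2H(\delta_8)+\sum_{j\ge1}H\bigl((-\omega)^j\delta_8\bigr).
\]
We insert \eqref{eq:taylor} on the right. The linear terms, the quadratic terms
and the errors have total weights
\[
\omega^2+\sum_{j\ge1}(-\omega)^j=0,\qquad
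\omega^2+\sum_{j\ge1}\omega^{2j}=1,\qquad
\omega^2+\sum_{j\ge1}\omega^{3j}<\frac34
\]
respectively. As $|\delta_8|=\omega^8$, we conclude that
\[
|\log c-L|\le4\omega^{24}<0.000039,\qquad\text{where}\quad
L=\omega\log Q_8+\omega^2\log Q_7+\frac{\pi^2\omega^{15}}{12}.
\]
The products $Q_7$ and $Q_8$ have only $13$ and $21$ factors, and evaluating
them (Appendix~\ref{app:num}) gives $0.878421<L<0.878426$. Hence
\[
\log2.407<0.878382<\log c<0.878465<\log2.408,
\]
which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Two further results}

Verschueren and Mestel draw two consequences from their theorem
\cite[Section~8]{VM}, and we recover both.

\subsection{The limit of $P_{F_n-1}(\omega)/F_n$}

Here the deduction is the same as theirs.

\begin{cor}
We have $P_{F_n-1}(\omega)/F_n\to c\sqrt5/(2\pi)$.
\end{cor}

\begin{proof}
By \eqref{eq:delta} the quotient equals $Q_n/(2F_n\sin\pi\omega^n)$, and
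$F_n\omega^n\to1/\sqrt5$ by Binet's formula.
\end{proof}

\subsection{Power law bounds for general $N$}

In \cite{VM} the next result needs a separate study of shifted products and
cotangent sums (see also Lubinsky \cite{Lub} for earlier bounds of this kind).
For us it is a second application of Lemma~\ref{lem:recip}.

\begin{cor}
There is a constant $C>0$ such that $N^{-C}\le P_N(\omega)\le N^{C+1}$ for all
$N\ge2$.
\end{cor}

\begin{proof}
For $N\ge2$ let $M$ be the integer nearest to $N\omega$. Then
$1\le M\le(\omega+\frac14)N<\frac9{10}N$. Lemmas~\ref{lem:H}
and~\ref{lem:recip}, with \eqref{eq:selfdual}, give
\[
|\log P_N(\omega)-\log P_M(\omega)|\le\frac K2\le C\log\frac NM,
\qquad\text{where }C=\frac{K}{2\log(10/9)}.
\]
By induction $|\log P_N(\omega)-\log P_1(\omega)|\le C\log N$. The result
follows since $1<P_1(\omega)<2\le N$.
\end{proof}

\section{Conclusion}

The convergence of $Q_n$ comes down to the identity \eqref{eq:step}, whose
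proof took one Fourier expansion and two geometric series. It needed no
information about the distribution of the points $r\omega$ modulo $1$.

The proof of Lemma~\ref{lem:recip} applies unchanged with any irrational
$\alpha\in(0,1)$ in place of $\omega$, provided that $[-\frac12,\frac12]$ is
replaced by a compact subinterval of $(-\alpha,1)$ containing $0$. What is
special to the golden rotation is \eqref{eq:selfdual}, which says that $\omega$
is fixed by the Gauss map. For other rotation numbers the natural course is to
iterate the formula along the orbit of that map. We expect this to shorten the
proofs for quadratic irrationals in \cite{GN} in the same way.

\appendix

\section{The factors of $Q_7$ and $Q_8$}\label{app:num}

The table gives $a_r=|2\sin\pi r\omega|$ rounded to seven decimal places.
\[
\begin{array}{rc@{\qquad}rc@{\qquad}rc}
r&a_r&r&a_r&r&a_r\\ \hline
1&1.8640648& 8&0.3483639&15&1.5023386\\
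2&1.3509806& 9&1.9618081&16&0.6860773\\
3&0.8849420&10&1.0734561&17&1.9995730\\
4&1.9923421&11&1.1838210&18&0.7631128\\
5&0.5590075&12&1.9314301&19&1.4465071\\
6&1.5872015&13&0.2159825&20&1.8114685\\
7&1.7093315&14&1.7748969&21&0.1336457
\end{array}
\]
We have $Q_7=a_1\cdots a_{13}$ and $Q_8=a_1\cdots a_{21}$. Since
$\sum1/a_r<30$, the table gives $\log Q_7=0.891843$ and $\log Q_8=0.869154$,
each with an error below $2\times10^{-6}$. The other values used in
Section~\ref{sec:conv} are
\[
\frac{\pi^2\omega^{15}}{12}=0.0006029\ldots,\qquad
\log2.407=0.8783811\ldots,\qquad
\log2.408=0.8787965\ldots
\]

\begin{thebibliography}{99}

\bibitem{Sudler}
C.~Sudler, Jr.
\newblock An estimate for a restricted partition function.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 15:1--10, 1964.

\bibitem{KT}
O.~Knill and F.~Tangerman.
\newblock Self-similarity and growth in Birkhoff sums for the golden rotation.
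\newblock {\em Nonlinearity}, 24(11):3115--3127, 2011.

\bibitem{VM}
P.~Verschueren and B.~Mestel.
\newblock On the growth of Sudler's sine product
$\prod_{r=1}^n|2\sin\pi r\omega|$ at the golden rotation number.
\newblock arXiv:1411.2252, 2014.

\bibitem{GKN}
S.~Grepstad, L.~Kaltenb\"ock and M.~Neum\"uller.
\newblock A positive lower bound for
$\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\varphi|$.
\newblock {\em Proc. Amer. Math. Soc.}, 147:4863--4876, 2019.

\bibitem{GN}
S.~Grepstad and M.~Neum\"uller.
\newblock Asymptotic behaviour of the Sudler product of sines for quadratic
irrationals.
\newblock arXiv:1801.09416, 2018.

\bibitem{AB}
C.~Aistleitner and B.~Borda.
\newblock Quantum invariants of hyperbolic knots and extreme values of
trigonometric products.
\newblock arXiv:2006.08578, 2020.

\bibitem{ATZ}
C.~Aistleitner, N.~Technau and A.~Zafeiropoulos.
\newblock On the order of magnitude of Sudler products.
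\newblock arXiv:2002.06602, 2020.

\bibitem{Koch}
H.~Koch.
\newblock On trigonometric skew-products over irrational circle-rotations.
\newblock arXiv:2004.03102, 2020.

\bibitem{CK}
E.~A. Coutsias and N.~D. Kazarinoff.
\newblock The approximate functional formula for the theta function and
Diophantine Gauss sums.
\newblock {\em Trans. Amer. Math. Soc.}, 350:615--641, 1998.

\bibitem{BD}
S.~Bettin and S.~Drappeau.
\newblock Modularity and value distribution of quantum invariants of hyperbolic
knots.
\newblock arXiv:1905.02045, 2019.

\bibitem{FL}
A.~A. Fedotov and I.~I. Lukashova.
\newblock On a self-similar behavior of logarithmic sums.
\newblock {\em Zap. Nauchn. Sem. POMI}, 506:279--292, 2021.

\bibitem{KK}
N.~Kurokawa and S.~Koyama.
\newblock Multiple sine functions.
\newblock {\em Forum Math.}, 15:839--876, 2003.

\bibitem{Lub}
D.~S. Lubinsky.
\newblock The size of $(q;q)_n$ for $q$ on the unit circle.
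\newblock {\em J. Number Theory}, 76(2):217--247, 1999.

\end{thebibliography}

\end{document}
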